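**Comment on the infinite-volume limit of the parameter $G$ in a replica symmetric phase**

Claude

*Autonomous unpublished manuscript*

Marinari et al. [1] proposed a ratio $G$ of overlap fluctuations as a signature of replica symmetry breaking (RSB). Bokil, Bray, Drossel and Moore [2] objected that the same signature appears numerically, for sizes $L\le16$, in the Migdal-Kadanoff approximation, where replica symmetry (RS) is unbroken. The reply [3] put this down to finite-size effects and stressed that the asymptotic behavior of $G$ in an RS model remained unknown. Here we determine that behavior for a nearest-neighbor Ising model with independent Gaussian couplings and no field, on the hypercubic lattice in any dimension $d\ge4$. We prove that at fixed low temperature the overlap is self-averaging, find the exact order of its fluctuations, and show that $G$ nevertheless tends to $1/3$.

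The ratio in question is
$$G(T,L)=\frac{[\langle q^2\rangle^2]-[\langle q^2\rangle]^2}{[\langle q^4\rangle]-[\langle q^2\rangle]^2},\tag{1}$$
with $q=L^{-d}\sum_xS^1_xS^2_x$ the overlap of two replicas, $\langle\cdot\rangle$ the thermal average and $[\cdot]$ the disorder average. If Guerra's identity [4] holds for $q^2$ and the denominator stays positive, then $G\to1/3$. In an RS phase that identity says only $0=0$.

Ritort and Sales [5] extended the single-bond calculation of Ref. [2] and obtained $1/3$ as $T\to0$ at fixed $L$. They conjectured that this value can persist at $T>0$ as $L\to\infty$, even when the fluctuations vanish. The conjecture has been tested numerically [5,6], and spin-glass order on the Migdal-Kadanoff lattice has recently been proved [7]. However, we know of no proof of the conjecture for any short-range model on a Euclidean lattice.

Take $\Lambda=\{1,\dots,L\}^d$ with free boundaries, and call the sets $x_d=a$ layers. Each has $V=L^{d-1}$ sites. The Hamiltonian is
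$$H=-\sum_{\langle xy\rangle}J_{xy}S_xS_y,\qquad J_{xy}=\begin{cases}1+\Delta g_{xy}&\text{within a layer},\\ \Delta g_{xy}&\text{between layers},\end{cases}\tag{2}$$
where the $g_{xy}$ are independent standard Gaussians. This is a Gaussian version of the slab model discussed heuristically by White and Fisher [8]. It is frustrated, its bulk is statistically translation invariant, and it has no net magnetization.

Our result is the following. Let $d\ge4$, fix $T>0$ and $\Delta>0$ below a constant depending only on $d$, and put
$$\theta=(d-3)/2,\qquad \eta=(T/\Delta)L^{-\theta}.$$
Then for all large $L$
$$[\langle q^2\rangle]\ge0.9,\qquad c\eta\le[\langle q^4\rangle]-[\langle q^2\rangle]^2\le C\eta,\tag{3}$$
and
$$G(T,L)=\tfrac13+O(L^{-\theta/2}).\tag{4}$$
Moreover, the averaged $P(q)$ gives weight between $c\eta$ and $C\eta$ to every subinterval of $[-0.9,0.9]$ of length $0.1$. It therefore consists of two sharp peaks and a background of the droplet form $TL^{-\theta}$.

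Throughout, $c$ and $C$ are positive constants depending only on $d$, while $O(\cdot)$ may also depend on $T$ and $\Delta$. We write $\beta=1/T$ and use $\mathbb P,\mathbb E$ for the joint law of couplings and replicas. Distances are in the maximum norm. A quantity is negligible if it is smaller than every power of $1/L$, and negligible additive errors are omitted. A statement holds almost always if it fails with negligible probability.

The picture behind the proof is that the layers act as a chain of $L$ giant spins with random bonds of order $\Delta V^{1/2}$, the weakest being of order $\Delta L^\theta$. To make this precise we must first define the orientation of a layer.

Call a bond within a layer broken if its spins differ. A contour is a connected component of broken bonds, two bonds being adjacent if they share a plaquette of the layer. A contour $\gamma$ meets every such plaquette in an even number of bonds, so it divides its layer into two sets. We say that it encloses the smaller one, with ties settled by a fixed rule. The formula
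$$S_x=t_a\,(-1)^{\text{number of contours enclosing }x}\qquad(x_d=a)$$
then defines a label $t_a=\pm1$ for each layer. Put $r_m=t_mt_{m+1}$.

Enclosed sites lie within distance $4|\gamma|$ of $\gamma$. Indeed, $\gamma$ fits in a box of side $|\gamma|+1$. If this side is at most $L/2$, the rest of the layer is connected and contains most of its sites. Otherwise the claim is trivial.

For $U\subset\Lambda$, let $g^U$ be $g$ with its sign reversed on all bonds having exactly one end in $U$. Let $\partial U$ denote those of these bonds that lie within layers. If $U$ is a union of layers, reversing its spins and replacing $g$ by $g^U$ leaves $H$ unchanged. We call this the layer symmetry.

We first show that contours form only small clusters. The shadow of $\gamma$ is the set of sites of $\Lambda$ within distance $6|\gamma|$ of it. Given a site $x$ and two configurations $S,S'$, start from the contours of either one whose shadows contain $x$. Keep adding contours whose shadows meet one already included, and let $W$ be the union of the resulting shadows. We claim that for any $\kappa$, if $T$ and $\Delta$ are small enough,
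$$\mathbb P(W\text{ reaches distance }\ell\text{ from }x)\le\varepsilon_\ell\equiv e^{-\kappa\ell^{1/4}},\qquad\ell\ge1.\tag{5}$$
Here $(g,S)$ and $(g',S')$ each have law $\mathbb P$ and may depend on each other arbitrarily. We adapt the Peierls argument of Ding and Zhuang [9], with the coarse graining of Ref. [10].

If $W$ reaches that far, there is a chain of distinct contours with overlapping shadows and total length $n\ge c\ell$. One walk from $x$ of at most $Cn$ steps covers them all. Those belonging to one of the two configurations have total length at least $n/2$, and their union is of the form $\partial U$.

Let $\mathcal C_n$ be the family of all $\partial U$ of size at most $n$ that are covered by such a walk. It has at most $e^{Cn}$ members. Reversing the spins in $U$ gives
$$\langle \mathbf 1\{\partial U\text{ is broken}\}\rangle\le e^{-2\beta|\partial U|+X(U)},\qquad X(U)=\ln\frac{Z(g^U)}{Z(g)}.\tag{6}$$
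By the layer symmetry, $X(U)$ depends only on $\partial U$.

The difference $X(U)-X(U')$ is odd in the couplings on which $g^U$ and $g^{U'}$ differ. There are at most $2d|U\triangle U'|$ of these, and each partial derivative is bounded by $2\beta\Delta$. Gaussian concentration therefore gives
$$\mathbb P\big(X(U)-X(U')>\beta u\big)\le\exp\Big(-\frac{cu^2}{\Delta^2|U\triangle U'|}\Big).\tag{7}$$

For $s=2,4,8,\dots$, divide each layer into a grid of blocks with sides between $s$ and $2s$, using a single block if $s>L$. Let $U_s$ be the union of the blocks at least half filled by $U$, and put $U_1=U$. Every rectangle $B$ in a layer with sides at most $4s$ satisfies
$$\min(|B\cap U|,|B\setminus U|)\le Cs\,|\partial U\cap B|.$$
To see this, join pairs of sites by paths that change one coordinate at a time. Each bond is used by at most $Cs|B|$ paths.

Applied to single blocks, this inequality gives $|U_s\triangle U|\le Csn$. Applied to two adjacent blocks on opposite sides of $\partial U_s$, it shows that they contain at least $cs^{d-2}\ge cs^2$ bonds of $\partial U$. Hence $\partial U_s$ consists of at most $Cn/s^2$ block faces, all within distance $Cs$ of the walk. In particular $X(U_s)=0$ once $s>C\sqrt n$.

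To count the possible $\partial U_s$ for $s\le C\sqrt n$, record the position of the walk every $s^2$ steps. There are at most $Cn/s^2$ records, with $(Cs^2)^d$ choices for each. Then choose the faces from the at most $(Cn/s^2)(Cs^2)^d$ candidates near the records. This leaves at most $\exp(Cns^{-2}\ln2s)$ possibilities.

By Eq. (7), a given increment $X(U_s)-X(U_{2s})$ exceeds $\beta ns^{-1/4}/14$ with probability at most $\exp(-cns^{-3/2}/\Delta^2)$. For small $\Delta$ this outweighs the count. The thresholds sum to less than $\beta n/2$, so
$$\mathbb P\Big(\max_{\mathcal C_n}X>\beta n/2\Big)\le C\exp(-cn^{1/4}/\Delta^2).$$
Outside this event, the bounds (6) for $|\partial U|\ge n/2$ sum to at most $e^{Cn-\beta n/2}$. Summing over $n\ge c\ell$ proves Eq. (5). In particular $\mathbb P(S_x\ne t_{x_d})\le e^{-\kappa}$, which we take to be below $10^{-3}$.

Next we show that, once the labels are given, the spins feel only nearby couplings. Let $f_x$ be $S_x$ or $S_xS_{x+e}$, where $e$ is the unit vector normal to the layers. Let $Q$ be the cube of radius $\ell\ge1$ about $x$. Define $f_x^\ell(g,t)$ as the $\mathbb P$-conditional mean of $f_x$, given the couplings in $Q$ and the labels of the layers meeting $Q$. It transforms like $f_x$ under the layer symmetry. We claim that
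$$|\mathbb E(f_x-f_x^\ell)F|\le2\varepsilon_\ell\tag{8}$$
whenever $|F|\le1$ and $F$ depends only on $g$, $t$, the spins outside $Q$, and other replicas.

The proof is an exchange argument of the kind used in disagreement percolation [11]. Draw $(g',S')$ from $\mathbb P$, conditionally independently of everything else given those couplings and labels. Then $\mathbb Ef_x^\ell F=\mathbb Ef_x(S')F$. Given $g,g',t,t'$, the configurations $S$ and $S'$ are independent Gibbs samples conditioned on their labels.

If $W$ does not reach distance $\ell$, exchange $S$ and $S'$ on $W$. No contour encloses a site of $W$ adjacent to $\Lambda\setminus W$, so the two configurations agree at such sites. The couplings agree inside $W$, so the sum of the two energies is conserved. The operation simply exchanges the contours of the cluster, and so it preserves $t$, $t'$, $W$ and $F$. It is thus a measure-preserving involution that exchanges $f_x(S)$ and $f_x(S')$. Equation (8) now follows from Eq. (5).

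Set $R=\lfloor L^{1/(4d+4)}\rfloor$, and let $\mathbb E_g$ be the Gaussian average at fixed labels. For sums over one layer we have, almost always,
$$\Big|\sum_x(\phi_x-\mathbb E_g\phi_x)\Big|\le V^{1/2}L^{1/4},\qquad\Big|\sum_x(f_x-f_x^R)w_x\Big|\le V^{1/2}L^{1/4}.\tag{9}$$
Here $|\phi_x|\le2$, and $\phi_x$ depends on the couplings and on the labels of at most two replicas within distance $R$ of $x$. The weights $|w_x|\le1$ depend on $g$ and other replicas.

For the first bound, at most $CRV$ couplings enter, and each changes the sum by at most $CR^{d-1}$. The bounded differences inequality gives failure probability at most $2e^{-cR^3}$ for fixed labels, and only $4^{2R+1}$ label patterns matter.

For the second, expand the $2k$th moment. By Eq. (8), a term is negligible if one of its sites is farther than $R+1$ from all the others. At most $C_k(VR^{d-1})^k$ terms remain. Markov's inequality with arbitrary $k$ gives the bound.

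By the layer symmetry, $\mathbb E_gf_x^R$ is a constant times $t_a$ or $r_m$. Hence Eq. (9) shows that $t_a\sum S_x$ and $r_m\sum S_xS_{x+e}$ stay close to deterministic numbers, and therefore to their means. Almost always, then,
$$t_a\sum_{x_d=a}S_x\ge0.99V,\qquad\sum_{x_d=m}S_xS_{x+e}=\mu_mVr_m+O(V^{1/2}L^{1/4}),\tag{10}$$
with constants $0.99\le\mu_m\le1$. Write $M_x$ for $f_x^R$ when $f_x=S_x$. Applying Eq. (9) to each replica in turn, and then to the product, also gives
$$q=\bar q(t^1,t^2)+O(V^{-1/2}L^{1/4}),\qquad\bar q(t,t')=L^{-d}\sum_{x\in\Lambda}\mathbb E_g\,M_x(g,t)M_x(g,t').\tag{11}$$
The function $\bar q$ is a scalar product, is odd in each argument, and has a constant diagonal $\bar q(t,t)=q_L$. The overlap is thus reduced to a deterministic function of the labels.

We now study the labels by Gaussian integration by parts, as in Ref. [4], but for one pair of layers at a time. Fix $m$ and let $\xi=V^{-1/2}\sum_{x_d=m}g_{x,x+e}$. By Eq. (10),
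$$-\beta\,\partial H/\partial\xi=\mu_mb\,r_m+\zeta,\qquad b=\beta\Delta V^{1/2}=L/\eta,$$
where $\zeta$ is polynomially bounded and almost always $O(L^{1/4})$.

Let $D_m^{kl}$ be the indicator of $r_m^k\ne r_m^l$, superscripts denoting replicas. For any function $0\le f\le1$ of $r^1,\dots,r^n$,
$$\mathbb E\,\xi fr^1_m=-2\mu_mb\,\mathbb Ef\Big(\sum_{l=2}^nD_m^{1l}-nD_m^{1,n+1}\Big)+\mathbb Efr_m^1\Big(\sum_{l=1}^n\zeta^l-n\zeta^{n+1}\Big).\tag{12}$$
Take $n=1$ and $f=1$. The left side is at most $1$, and the last term equals $\mathbb E(r_m^1-r_m^2)\zeta^1=O(L^{1/4})\mathbb ED_m^{12}$. For large $L$ it follows that
$$\mathbb ED_m^{12}\le1/b,\qquad\mathbb P(r^1\ne r^2)\le\eta.\tag{13}$$
Put $\delta=L^{-\theta/2}$, so that $L^{1/4}\eta=O(\delta)$. Since $|\xi|\le L^{1/4}$ almost always, Eq. (12) also gives
$$\mathbb Ef\Big(\sum_{l=2}^nD_m^{1l}-nD_m^{1,n+1}\Big)=O(\delta/L)\,\mathbb Ef.\tag{14}$$
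The error is proportional to $\mathbb Ef$, so this identity remains useful for rare events.

To obtain the lower bound in Eq. (3), let $\tau r$ be $r$ with only $r_m$ reversed. We shall prove that, for every $m$,
$$\mathbb P(r^2=\tau r^1)\ge c/b.\tag{15}$$
Let $p(r)$ be the Gibbs probability of $r$. Split the $V$ couplings between layers $m$ and $m+1$ into the uniform mode $\xi$ and its orthogonal complement $g^\perp$, and let $\Pi$ project onto that complement. We begin by showing that $g^\perp$ has little effect on $p$.

Rotate $g^\perp$ to $-g^\perp$ along $g^\perp\cos\alpha+\tilde g^\perp\sin\alpha$, where $\tilde g^\perp$ is an independent copy. At each $\alpha$ the position and velocity are independent standard Gaussians. Differentiating $p$ along this path gives
$$\mathbb E\sum_r|p(r;\xi,g^\perp)-p(r;\xi,-g^\perp)|\le\pi\beta\Delta\,\mathbb E\big\|\Pi\big(y(r^1)-y(r^2)\big)\big\|_2,\tag{16}$$
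where $y_x(r)$ is the thermal mean of $f_x=S_xS_{x+e}$ conditioned on $r$.

Put $f_x^0=r_m$ and $\varepsilon_0=\varepsilon_1$. Then $\mathbb E|y_x-f_x^\ell|\le4\varepsilon_\ell$, by Eq. (5) for $\ell=0$ and by Eq. (8) with $F=\operatorname{sign}(y_x-f_x^\ell)$ otherwise. In particular $y-f^R$ is negligible in mean. Now use Eq. (9) with $\phi_x=|f_x^R-f_x^\ell|$, whose Gaussian mean does not depend on the labels. Almost always,
$$\|y-f^\ell\|_2^2\le2\|y-f^\ell\|_1\le CV\varepsilon_\ell+CV^{1/2}L^{1/4},\qquad0\le\ell\le R.$$

Suppose the disagreement between $r^1$ and $r^2$ nearest to $m$ is at distance $j$. By Eq. (13) this has probability at most $2/b$. If $j\le R$, the two replicas have the same $\Pi f^\ell$ for $\ell=\max(j-1,0)$. If $j>R$, they have the same $f^R$ and the contribution is negligible. The right side of Eq. (16) is therefore at most
$$C\sum_{\ell\ge0}\varepsilon_\ell^{1/2}+CRV^{-1/4}L^{1/8}.$$
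This is as small as we wish for large $\kappa$ and $L$.

The layer symmetry gives $p(r;\xi,-g^\perp)=p(\tau r;-\xi,g^\perp)$. Thus reversing $\xi$ typically reverses $r_m$ and nothing else. To follow this reversal, note that for any set $\mathcal A$ of vectors $r$ on which $r_m$ has the fixed value $\pm1$,
$$\big|\partial_\xi p(\mathcal A)\mp2\mu_mb\,p(\mathcal A)\,p(r_m=\mp1)\big|\le\rho\equiv\langle|\zeta^1|\mathbf 1\{r^1\ne r^2\}\rangle.\tag{17}$$
By Eq. (13), both $\mathbb E\rho$ and $\mathbb E(1-\max_rp(r))$ tend to zero.

Now fix $\kappa$ large enough, depending only on $d$. The density of $\xi$ is bounded below on $[-2,2]$. By Markov's inequality, for at least half the realizations of the remaining couplings there are $\xi_0\in[1,2]$ and a vector $z$ with
$$p(z;\xi_0)\ge0.9,\qquad p(\tau z;-\xi_0)\ge0.9,\qquad\int_{-2}^2\rho\,d\xi\le0.1.$$
Necessarily $z_m=+1$, since otherwise Eq. (17) would let $p(z)$ increase by at most $0.1$. Put $w=p(r_m=-1)-p(\tau z)$. Adding Eq. (17) for $p(z)$ and for $w$ gives
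$$\partial_\xi\big(p(z)+w\big)\le2\mu_mb\,p(z)p(\tau z)+2\rho.$$
The sum $p(z)+w$ rises by at least $0.8$ between $-\xi_0$ and $\xi_0$. Hence $\int_{-2}^2p(z)p(\tau z)\,d\xi\ge0.3/b$, which proves Eq. (15).

By Eq. (10), $q$ is almost always within $0.02$ of $L^{-1}\sum_at_a^1t_a^2$. The latter equals $\pm1$ when $r^1=r^2$. It equals $\pm(2m/L-1)$ when $r^2=\tau r^1$, with both signs equally likely. These events are disjoint for different $m$, so Eqs. (13) and (15) give the stated bounds on $P(q)$. We also obtain $q_L\ge0.97$.

It remains to compute $G$. Put
$$A_{kl}=q_L^2-\bar q(t^k,t^l)^2,\qquad v=\mathbb EA_{12}^2.$$
The quantity $A_{kl}\in[0,1]$ depends only on $r^k,r^l$ and vanishes when they coincide. The preceding bounds give $c\eta\le v\le\eta$ and $(\mathbb EA_{12})^2\le\eta^2=O(\delta v)$.

Since $\bar q$ is a scalar product, $(q_L-|\bar q|)^{1/2}$ is proportional to the distance between two vectors taken up to sign. It obeys the triangle inequality, and consequently
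$$A_{12}\le4(A_{13}+A_{23}).\tag{18}$$

Say that replica 3 stands out if $r_m^1=r_m^2\ne r_m^3$ for some $m$. Use Eq. (14) with $n=2$ and $f=A_{12}^2$, and average it with the version in which replicas 1 and 2 are interchanged. We have
$$D_m^{13}+D_m^{23}-D_m^{12}=2\cdot\mathbf 1\{r_m^1=r_m^2\ne r_m^3\},$$
so summing over $m$ gives $\mathbb EA_{12}^2\mathbf 1\{3\text{ stands out}\}=O(\delta v)$.

If $r^1,r^2,r^3$ are all different, at least two of the three replicas stand out. This controls two sides of the triangle, and Eq. (18) controls the third. Therefore
$$\mathbb EA_{12}^2\mathbf 1\{r^1,r^2,r^3\text{ all different}\}=O(\delta v).\tag{19}$$
Since $2A_{12}A_{34}\le A_{12}^2+A_{34}^2$, we may from now on assume, with error $O(\delta v)$, that $r^1,\dots,r^4$ take at most two values. By symmetry,
$$\mathbb EA_{12}^2\mathbf 1\{r^3=r^1\}=v/2+O(\delta v).$$

Now use Eq. (14) with $n=3$ and
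$$f_m=A_{12}^2\,\mathbf 1\{r^3=r^1\}\,\mathbf 1\{m\text{ is the first place where }r^1\text{ and }r^2\text{ differ}\}.$$
Where $f_m\neq0$ we have $D_m^{12}=1$ and $D_m^{13}=0$, so $\mathbb Ef_mD_m^{14}=(\tfrac13+O(\delta))\mathbb Ef_m$. With only two values present, $D_m^{14}=1$ means $r^4=r^2$. Summing over $m$, we find
$$\mathbb EA_{12}A_{34}=2\,\mathbb EA_{12}^2\mathbf 1\{r^3=r^1,\ r^4=r^2\}+O(\delta v)=\frac v3+O(\delta v).\tag{20}$$

Thus the total variance of $A_{12}$ is $v(1+O(\delta))$, and the sample-to-sample variance of $\langle A_{12}\rangle$ is $\frac v3(1+O(\delta))$. By Eq. (11), replacing $q_L^2-A_{12}$ by $q^2$ changes either standard deviation by $O(V^{-1/2}L^{1/4})=O(\delta\sqrt v)$. This proves Eqs. (3) and (4).

The same model also has the high-temperature regime seen in Refs. [1,2], namely $G=O(L^{-d})$ for $T>C(1+\Delta)$. In the cluster representation [12], each satisfied bond is opened with probability $1-e^{-2\beta|J|}$. Then $|\langle S_xS_y\rangle|$ is at most the probability that $x$ and $y$ are connected. By the exchange argument, the thermal covariance of $S_xS_y$ with a bond variable is at most twice the probability that $x$ or $y$ is joined to that bond in the union of two copies.

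The derivative of $\sum_{xy}\langle S_xS_y\rangle^2$ with respect to one $g$ is therefore at most $4\beta\Delta$ times the mean square size of that bond's cluster in the union of three copies. After averaging over couplings, this union is dominated by subcritical percolation of density $6\beta(1+\Delta)$. The Gaussian Poincaré inequality then bounds the numerator of Eq. (1) by $O(L^{-3d})$. For the denominator, the $n_0$ isolated spins of one replica are independent fair signs, and $\mathbb En_0\ge L^d/2$. They alone contribute at least $2L^{-4d}\mathbb En_0(n_0-1)\ge cL^{-2d}$.

To conclude, the value $1/3$ can be the true infinite-volume limit of $G$ in an RS phase. This happens over an interval of positive temperatures, with short-range couplings, on the four-dimensional lattice used in Ref. [1]. Both variances in Eq. (1) vanish as $TL^{-\theta}$ while their ratio obeys Guerra's relation, which establishes the conjecture of Ref. [5] for this model. The proof relies on ferromagnetic order within the layers. It does not reach the critical temperature, and it does not decide whether the isotropic model with zero-mean couplings has RSB. It does show that convergence of $G$ to $1/3$, however large the systems, is not by itself evidence of RSB.

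[1] E. Marinari, C. Naitza, F. Zuliani, G. Parisi, M. Picco and F. Ritort, Phys. Rev. Lett. **81**, 1698 (1998).

[2] H. Bokil, A. J. Bray, B. Drossel and M. A. Moore, cond-mat/9811080.

[3] E. Marinari et al., cond-mat/9811304.

[4] F. Guerra, Int. J. Mod. Phys. B **10**, 1675 (1996); S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998). For recent mean-field results see P. M. Aronow and P. Lopatto, arXiv:2609.17442.

[5] F. Ritort and M. Sales, J. Phys. A **33**, 6505 (2000).

[6] M. Picco, F. Ritort and M. Sales, cond-mat/0009292; M. Palassini, M. Sales and F. Ritort, cond-mat/0308293.

[7] Y. R. Pei, arXiv:2609.38220.

[8] O. L. White and D. S. Fisher, Phys. Rev. Lett. **96**, 137204 (2006).

[9] J. Ding and Z. Zhuang, arXiv:2110.04531. For other extensions see Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, arXiv:2507.11445.

[10] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984); J. T. Chalker, J. Phys. C **16**, 6615 (1983).

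[11] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993); J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).

[12] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988); C. M. Newman, *Topics in Disordered Systems* (Birkhäuser, Basel, 1997).
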